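\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem*{TeoIntro}{Theorem}
\newtheorem*{DefTeo}{Theorem/Definition}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Hyp}[Teo]{Hypothesis}
\newtheorem{Ex}[Teo]{Example}
\numberwithin{equation}{Teo}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Spec}{\operatorname{Spec}}
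\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Length}{\operatorname{length}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Generalized Lyubeznik numbers of arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 13D45, 13N10, 13H05}

\begin{abstract}
The generalized Lyubeznik numbers of a local ring containing a field are $D$-module lengths of iterated local cohomology modules. We extend them to all Noetherian local rings, and we show that the invariance of these lengths comes from an equivalence of categories. In equal characteristic, the whole lattice of $D$-submodules of an iterated local cohomology module $M$ is an invariant of the ring. In mixed characteristic, the kernel and cokernel of $p^r$ on $M$ have finite length, and their lattices are invariants. So is the lattice of $M$ itself when $M$ is $p$-power torsion or the residue field is perfect. This is sharp: over every imperfect residue field there is a hypersurface for which $M[1/p]$ has length $p^2$ for one Cohen ring and length $2$ for another.
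\end{abstract}

\maketitle

\section{Introduction}

This article has two goals. The first is to define generalized Lyubeznik numbers for every Noetherian local ring. The second is to determine how much of the $D$-module behind each of these numbers is an invariant of the ring.

Let $(R,m,K)$ be a local ring containing a field, and write $\widehat R=S/I$ with $S=K[[x_1,\ldots,x_n]]$. Lyubeznik proved that the numbers $\lambda_{i,j}(R)=\dim_K\Ext^i_S(K,H^{n-j}_I(S))$ depend only on $R$, $i$, and $j$ \cite{Lyu93}. N\'u\~nez-Betancourt and Witt enlarged this family by taking the lengths of iterated local cohomology modules of $S$ over the ring $D(S,K)$ of $K$-linear differential operators \cite[Theorem 4.2]{NW}. Their proof of invariance rests on a form of Kashiwara's equivalence, which compares power series rings over one coefficient field. In the survey \cite[Section 7]{NWZ} the numbers are accordingly attached to a choice of coefficient field, and Lyubeznik's question of whether this choice matters is recorded. In prime characteristic, some of these lengths are computed in \cite{KMSZ}.

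In mixed characteristic, the Bass numbers again give invariants \cite{NWmixed}; see also \cite{HNPW}. To our knowledge, the lengths have had no counterpart there. One obstacle is that the modules usually have infinite length. Another is that the ring of differential operators depends on the choice of a Cohen ring. We will see that, unlike in equal characteristic, this choice can change the structure of a local cohomology module.

\subsection{Main Results}

Let $(R,m,K)$ be any Noetherian local ring. A \emph{presentation} of $R$ is a surjection $\pi:S=V[[x_1,\ldots,x_n]]\surj\widehat R$, where $V$ is a field or a Cohen ring. By the Cohen Structure Theorem, one always exists. Two presentations have the \emph{same type} if both use fields or both use Cohen rings. We put $\varpi=0$ if $V$ is a field, and $\varpi=p$ if $V$ is a Cohen ring of residue characteristic $p$. The \emph{truncations} of a module $M$ are the modules $\Ann_M(\varpi^r)$ and $M/\varpi^rM$, $r\geq1$. If $V$ is a field, they all equal $M$.

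Our main tool is a functor that changes the coefficient ring. We write $\langle M\rangle_V$ for the category of $D(S,V)$-subquotients of finite direct sums of copies of $M$.

\begin{TeoIntro}[See Proposition \ref{Finite} and Theorem \ref{Transport}]
Let $V$ and $V'$ be coefficient rings of $S$, and let $M$ be a finite direct sum of truncations of iterated local cohomology modules of $S$. Then there is an equivalence of categories $T:\langle M\rangle_V\to\langle M\rangle_{V'}$ with $T(M)\cong M$. For every simple object $L$, the $S$-modules $T(L)$ and $L$ are isomorphic.
\end{TeoIntro}

Given ideals $I_1,\ldots,I_s$ of $R$ and $i_1,\ldots,i_s\in\NN$, let $J_k=\pi^{-1}(I_k\widehat R)$ and
\[
M_\pi=H^{i_s}_{J_s}\cdots H^{i_2}_{J_2}H^{\dim S-i_1}_{J_1}(S).
\]
Let $\cL_\pi$ be the category of $D(S,V)$-subquotients of finite direct sums of truncations of the modules $M_\pi$, as $s$, the $I_k$, and the $i_k$ vary.

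\begin{DefTeo}[See Theorem \ref{WellDef}, Definition \ref{Numbers}]
Let $\pi$ and $\pi'$ be presentations of the same type of a Noetherian local ring $(R,m,K)$.
\begin{enumerate}
\item[(i)] Every object of $\cL_\pi$ has finite length. There is an equivalence $\cL_\pi\to\cL_{\pi'}$ that preserves supports and sends each truncation of $M_\pi$ to the corresponding truncation of $M_{\pi'}$.
\item[(ii)] The modules $M_\pi$ and $M_{\pi'}$ have isomorphic lattices of $D$-submodules if $V$ is a field, if $K$ is perfect, or if $M_\pi$ is $p$-power torsion.
\end{enumerate}
When $V$ is a Cohen ring, the lengths of $\Ann_{M_\pi}(p^r)$ and $M_\pi/p^rM_\pi$ are the \emph{generalized Lyubeznik numbers of $R$ in mixed characteristic}.
\end{DefTeo}

These numbers determine the invariants of \cite{NWmixed} (see Proposition \ref{Recover}). If $V$ is a field, equality of lengths is the theorem of \cite{NW}, with no restriction on the coefficient field, as in Lyubeznik's question. The equivalence says much more. For instance, the Loewy length of a truncation, its endomorphism ring, the number of its indecomposable summands, and the supports of its composition factors are all invariants of $R$, the $I_k$, and the $i_k$.

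One would like (ii) to hold with no hypothesis. The lattice isomorphisms in (ii) commute with multiplication by $p$, so they preserve the length of $M_\pi[1/p]$. The next result therefore shows that (ii) fails over every residue field not covered by it.

\begin{TeoIntro}[See Theorem \ref{Counter}]
Let $V$ be a Cohen ring of an imperfect field $K$ of characteristic $p$, and let $t\in V$ lift an element of $K\setminus K^p$. Put
\[
S=V[[z,u,v]],\qquad f=u^{p^2}+p\,uv^{p^2-1}-t\,v^{p^2}.
\]
Then $H^1_f(S)[1/p]$ has length $p^2$ over $D(S,V)[1/p]$, and length $2$ over $D(S,V')[1/p]$ for another coefficient ring $V'$ of $S$.
\end{TeoIntro}

Invariance is restored if one uses all $\ZZ$-linear differential operators (see Proposition \ref{Absolute}). On the other hand, an example of Ma \cite{Ma} shows that $S$ cannot be replaced by an arbitrary regular local ring (see Remark \ref{Ramified}).

Several ingredients are borrowed. The comparison of presentations over a fixed coefficient ring is that of \cite{Lyu93,NW}. Reduction modulo $p$ is used as in \cite{LyuUMC,BBLSZ}. The link between coefficient fields and Hasse--Schmidt derivations is classical; see, for example, \cite{FN}. Lemma \ref{Gabber} is due to Gabber when $V$ is a field \cite[Proposition 2.14]{Del}.

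\subsection{Outline}
Section \ref{Prelim} recalls background on $D$-modules and proves the finiteness statements. Section \ref{Functor} constructs the functor $T$. In Section \ref{Defs}, we prove the invariance theorem and define the new numbers. Section \ref{Generic} studies what happens after $p$ is inverted.

\section{Preliminaries}\label{Prelim}

\subsection{$D$-modules}

\begin{Hyp}\label{hyp}
Throughout Sections \ref{Prelim} and \ref{Functor}, $V$ is a field or a Cohen ring, that is, a complete discrete valuation ring of characteristic zero whose maximal ideal is generated by a prime number $p$. We set $\varpi=0$ or $\varpi=p$, respectively, and $K=V/\varpi V$. We let $S=V[[x_1,\ldots,x_n]]$ and $D=D(S,V)$.
\end{Hyp}

A \emph{coefficient ring} of $S$ is a subring $V'$ that maps onto $K$, and is a field or a Cohen ring according as $V$ is. It maps isomorphically onto $S/(x)$, so $S=V'[[x]]$. In the Cohen case, a family lifting a $p$-basis of $K$ lies in a unique coefficient ring \cite[IX, \S2, Th\'eor\`eme 1]{Bou}. In particular, $V'=V$ if $K$ is perfect.

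The ring $D$ is the free left $S$-module on the operators $\partial^{[\alpha]}=\partial^\alpha/\alpha!$, $\alpha\in\NN^n$, and $D/\varpi D=D(S/\varpi S,K)$. The ring $D(S,\ZZ)$ of all differential operators contains $D(S,V')$ for every $V'$. For each of these rings, localizations of a module are again modules, and through the \v Cech complex so are its local cohomology modules \cite{Lyu93}. An \emph{iterated local cohomology module} is one of the form $H^{j_s}_{J_s}\cdots H^{j_1}_{J_1}(S)$. We use the following known results.

\begin{Teo}\label{Known}
Let $f\in S$.
\begin{enumerate}
\item[(i)] If $V$ is a field, then $S_f$ has finite length over $D$ \cite[Corollary 6]{Lyu00}.
\item[(ii)] If $V$ is a Cohen ring, then $S_f[1/p]$ has finite length over $D[1/p]$ \cite{MN,Nun}.
\end{enumerate}
\end{Teo}

The results cited in (ii) apply because $S[1/p]$ is regular, its maximal ideals have height $n$ and residue fields finite over $V[1/p]$, and the $\partial/\partial x_i$ form a basis of its $V[1/p]$-derivations.

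\begin{Prop}[Kashiwara's equivalence]\label{Kashiwara}
The functor $G(N)=N\otimes_S\left(S[[z]]_z/S[[z]]\right)$ is a $V$-linear equivalence from $D$-modules to $z$-power torsion $D(S[[z]],V)$-modules, with inverse $N\mapsto\Ann_N(z)$. Moreover,
\[
G\left(H^{j_s}_{J_s}\cdots H^{j_2}_{J_2}H^{j_1}_{J_1}(S)\right)\cong H^{j_s}_{(J_s,z)}\cdots H^{j_2}_{(J_2,z)}H^{j_1+1}_{(J_1,z)}(S[[z]]).
\]
\end{Prop}

\begin{proof}
By \cite[Theorem 3.4]{NW}, $G$ is an equivalence from $S$-modules to $z$-power torsion $D(S[[z]],S)$-modules. The remaining generators $\partial^{[\alpha]}$ of $D(S[[z]],V)$ commute with $z$ and the $\partial_z^{[k]}$. They therefore preserve $\Ann_N(z)$, and they commute with the natural isomorphism $G(\Ann_N(z))\to N$, $u\otimes z^{-k-1}\mapsto(-1)^k\partial_z^{[k]}u$. The displayed isomorphism is \cite[Proposition 3.10]{NW}. It is induced by maps of \v Cech complexes, so it respects the differential operators.
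\end{proof}

In particular, every $(x)$-power torsion $D$-module is $G^n(Y)$ for a $V$-module $Y$, and it has the same length and endomorphisms as $Y$.

\subsection{Finiteness properties}

\begin{Def}[Admissible and absolute modules]
A $D$-module is \emph{admissible} if it has finite length and $\End_D(L)$ has finite length over $V$ for each of its composition factors $L$. A $D(S,\ZZ)$-module is \emph{absolute} if it is a $D(S,\ZZ)$-subquotient of $S_f^{\oplus k}$ for some $k$ and some nonzero $f\in S$.
\end{Def}

Absolute modules are closed under finite direct sums, localization at an element, and $D(S,\ZZ)$-subquotients. Hence iterated local cohomology modules and their truncations are absolute. This notion does not involve $V$.

\begin{Lemma}\label{EndFinite}
If $V=K$ is a field and $L$ is a simple $D$-subquotient of $S_f$, then $\dim_K\End_D(L)<\infty$.
\end{Lemma}

\begin{proof}
If $Q$ is an associated prime of $L$, then $H^0_Q(L)$ is a nonzero submodule, so it equals $L$. Thus there is only one such prime $Q$, and $L\subseteq L_Q$. Let $d=\dim S/Q$ and $\kappa=\Frac(S/Q)$. By prime avoidance, we may choose the variables so that $S/Q$ is a finite extension of $S_0=K[[x_1,\ldots,x_d]]$. Consider the ring map
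\[
\rho:S\to S^*=\kappa[[e_{d+1},\ldots,e_n]],\qquad \rho(s)=\sum_\alpha\overline{\partial^{[\alpha]}s}\;e^\alpha,
\]
where $\alpha$ runs over the exponents with $\alpha_1=\cdots=\alpha_d=0$. For these exponents, $\rho\,\partial^{[\alpha]}=\partial_e^{[\alpha]}\rho$. Also $\rho(S_0)\subseteq\kappa$, and $\rho$ extends to a local map $S_Q\to S^*$. For $j>d$, the prime $Q$ contains a monic polynomial in $S_0[x_j]$, whose image is a nonzero polynomial in $\kappa[e_j]$. So $QS^*$ is primary to the maximal ideal. Since $S_Q$ and $S^*$ are regular of dimension $n-d$, the map $S_Q\to S^*$ is faithfully flat \cite[Theorem 23.1]{Mat}.

It follows that $L$ embeds in $L^*=S^*\otimes_SL$. By flatness and the Leibniz rule, $L^*$ is a $D(S^*,\kappa)$-subquotient of $S^*_{\rho(f)}$, so it has finite length. It is supported at the maximal ideal. By Proposition \ref{Kashiwara}, $\End_{D(S^*,\kappa)}(L^*)$ has finite dimension over $\kappa$, and hence over $\Frac(S_0)$.

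Every $\phi\in\End_D(L)$ induces an element of this space. It thus suffices to show that $K$-linearly independent $\phi_i\in\End_D(L)$ are linearly independent over $S$. Suppose that $\sum s_i\phi_i=0$ is a nontrivial relation with the fewest terms, and that $s_1\neq0$. The Leibniz rule and induction on $|\alpha|$ give $\sum\partial^{[\alpha]}(s_i)\phi_i=0$ for all $\alpha\in\NN^n$. Some $\partial^{[\alpha]}s_1$ is a unit, so we may assume that $s_1=1$. Minimality now forces $\partial^{[\alpha]}s_i=0$ for all $i$ and all $\alpha\neq0$. Then all $s_i$ lie in $K$, a contradiction.
\end{proof}

\begin{Prop}\label{Finite}
Every truncation of an iterated local cohomology module $M$ is admissible over $D(S,V')$, for every coefficient ring $V'$ of $S$.
\end{Prop}

\begin{proof}
Since $S=V'[[x]]$, we may take $V'=V$. Let $\cS$ be the class of finite length $D$-modules each of whose composition factors is a subquotient of some $(S/\varpi S)_f$. Its members are admissible by Lemma \ref{EndFinite}. It is closed under subquotients and extensions, and it contains every $(S/\varpi S)_f$ by Theorem \ref{Known}(i). Hence it is closed under localization at an element, and so under local cohomology.

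Call a map of $D$-modules an $\cS$-isomorphism if its kernel and cokernel lie in $\cS$. Such maps are closed under composition. They are also preserved by every $H^j_J$: factor the map through its image and use the two long exact sequences. Multiplication by $\varpi$ on $S$ is an $\cS$-isomorphism. Therefore so is multiplication by $\varpi^r$ on $M$.
\end{proof}

\subsection{The category generated by an admissible module}

Let $M$ be admissible, and let $\cC=\langle M\rangle_V$. All $\Hom$ modules in $\cC$ have finite length over $V$, and the simple objects of $\cC$ are the composition factors of $M$.

\begin{Lemma}\label{Gabber}
The category $\cC$ has a projective generator.
\end{Lemma}

\begin{proof}
Fix a simple object $L$, and consider the objects $E$ of $\cC$ that have a unique maximal submodule, with quotient $L$. For these,
\[
\Length_V\Hom_D(E,M)\leq\Length_D(M)\cdot\Length_V\End_D(L).
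\]
Choose such an $E$ for which the left side is largest.

Given a map $E\to M/N$, let $E'$ be a minimal submodule of $E\times_{M/N}M$ that maps onto $E$. Then $E'$ also has a unique maximal submodule, with quotient $L$. So the injection $\Hom_D(E,M)\to\Hom_D(E',M)$ is bijective. Hence the projection $E'\to M$ factors through $E$, and this lifts the given map to $M$.

Thus $E$ is projective relative to $M$. Relative projectivity passes to submodules, quotients, and finite direct sums \cite[Proposition 16.12]{AF}, so $E$ is projective in $\cC$. The sum of these objects $E$ over all $L$ is a projective generator.
\end{proof}

Fix a projective generator $P$, and let $A=\End_D(P)$, a $V$-algebra of finite length. By Morita theory, $X(N)=\Hom_D(P,N)$ is an equivalence from $\cC$ to finitely generated right $A$-modules, with inverse $-\otimes_AP$. In particular, $P$ is flat over $A$.

\begin{Lemma}\label{Rigid}
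An exact, faithful, $V$-linear functor $F:\cC\to\cC$ with $F(M)\cong M$ is an equivalence.
\end{Lemma}

\begin{proof}
The functor $F$ does not decrease lengths, and it preserves the length of $M$. So it sends simple objects to simple objects. Each simple object occurs in $F(M)$, so $F$ permutes their finitely many isomorphism classes. It is enough to show that a power of $F$ is an equivalence, so we may assume that $F$ fixes each class.

Regard $F$ as a functor on right $A$-modules. Then $F\cong-\otimes_AY$, where $Y=F(A)$ is a bimodule on which $V$ acts centrally. By exactness, $Y$ is a finitely generated projective left module. Such a module is determined by the $V$-lengths of $Z\otimes_AY$ for $Z$ simple. Since $Z\otimes_AY\cong Z$, we have $Y\cong A$ as a left module.

Therefore $F$ is restriction of scalars along a $V$-algebra endomorphism $\varphi$ of $A$. The module $X(M)$ is faithful, because $A=X(P)$ is a subquotient of a sum of copies of it. The kernel of $\varphi$ kills $F(X(M))\cong X(M)$, so $\varphi$ is injective. Since $A$ has finite length, $\varphi$ is bijective.
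\end{proof}

\section{A Transport Functor}\label{Functor}

Fix a second coefficient ring $V'$ of $S$, and let $D'=D(S,V')$. The passage from $V$ to $V'$ moves each $D$-submodule of an absolute module in a formal family with parameters $y_1,\ldots,y_n$. We would like to set $y=x$ in this family, but the resulting series need not make sense in the module. Admissibility will supply enough series for which it does.

\subsection{Deforming the coefficient ring}

There is a unique isomorphism $\sigma:V\to V'$ with $\sigma(a)\equiv a$ modulo $(x)$. Write
\[
\sigma(a)=\sum_{\beta\in\NN^n}\theta_\beta(a)x^\beta,\qquad\theta_\beta(a)\in V.
\]
Let $g$ be the automorphism of $S$ that applies $\sigma$ to the coefficients of a power series. Then $D'=gDg^{-1}$.

Let the $\theta_\beta$ also act on $S$ coefficientwise, and put
\[
\wt S=S[[y_1,\ldots,y_n]],\qquad\Theta=\sum_\beta\theta_\beta\,y^\beta.
\]
Then $\Theta$ is a ring automorphism of $\wt S$ that fixes $x$ and $y$, is the identity modulo $(y)$, and commutes with the $\partial^{[\alpha]}$. Its multiplicativity says that $(\theta_\beta)$ is a Hasse--Schmidt derivation, so $\theta_\beta\in D(S,\ZZ)$. Thus $\Theta$ is a unit of $D(S,\ZZ)[[y]]$. Conjugation by it is an automorphism $\delta\mapsto{}^\Theta\delta$ of $D[[y]]$, which is the identity modulo $(y)$.

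We call an additive map $\psi$ of $D[[y]]$-modules \emph{$\Theta$-linear} if $\psi(\delta u)={}^\Theta\delta\,\psi(u)$ for all $\delta\in D[[y]]$. If $N$ is absolute, then $\Theta$ acts on $N[[y]]$ as a $\Theta$-linear bijection $\Theta_N$.

For an $S$-module $N$, let $\wt N=\wt S\otimes_SN$. Since $S$ is Noetherian, $\wt N$ is the submodule of $N[[y]]$ consisting of the series whose coefficients lie in a finitely generated submodule of $N$. Setting $y=x$ defines a surjection $\epsilon:\wt N\to N$ with kernel $(x-y)\wt N$, where $(x-y)=(x_1-y_1,\ldots,x_n-y_n)$. On $\wt S$ we have
\begin{equation*}
\epsilon\,\Theta=g\,\epsilon.
\end{equation*}

If $N$ is a $D$-module, then $N[[y]]$ is a module over $\wt D=D(\wt S,V)$. Writing $\wt S=S[[y-x]]$ and letting $D$ act on the coefficients gives a ring map $\iota:D\to\wt D$. Its image commutes with the $x_i-y_i$, and $\epsilon\,\iota(\delta)=\delta\,\epsilon$ on $\wt S$.

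\begin{Lemma}\label{AbsLemma}
If $N$ is absolute, then $\Theta_N^{-1}(\wt N)$ is a $\wt D$-submodule of $N[[y]]$. The surjection $\epsilon\Theta_N:\Theta_N^{-1}(\wt N)\to N$ has kernel $(x-y)\Theta_N^{-1}(\wt N)$, and
\[
\epsilon\Theta_N\big(\iota(\delta)u\big)=(g\delta g^{-1})\,\epsilon\Theta_N(u)\qquad\text{for all }\delta\in D.
\]
\end{Lemma}

\begin{proof}
The description of the kernel holds because $\Theta$ fixes $x$ and $y$. For the other statements, first let $N=S_f$. Then $\Theta$ acts on $S_f[[y]]$ as a ring automorphism, and $h=\Theta^{-1}(f)$ is a unit there. So $\Theta^{-1}(\wt S_f)=\wt S_h$, which is a $\wt D$-submodule. The identities $\epsilon\Theta=g\epsilon$ and $\epsilon\iota(\delta)=\delta\epsilon$ extend to the localization $\wt S_h$, and they give the formula.

Next, let $N\subseteq S_f^{\oplus k}$ be a $D(S,\ZZ)$-submodule. Then $\wt N=N[[y]]\cap\wt S_f^{\oplus k}$, and $\Theta$ maps $N[[y]]$ onto itself. Hence $\Theta^{-1}(\wt N)=N[[y]]\cap\wt S_h^{\oplus k}$ is a $\wt D$-submodule, and the formula holds on it. Both properties pass to $D(S,\ZZ)$-quotients of $N$.
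\end{proof}

\subsection{Construction of the functor}

Now let $M$ be absolute and admissible over $D$. Let $\cC=\langle M\rangle_V$, and keep the notation $P$, $A$, and $X(-)$ of Section \ref{Prelim}. The module $P$ is not known to be absolute, but projectivity provides a substitute for $\Theta_N$.

\begin{Lemma}\label{LiftTheta}
There is a $\Theta$-linear bijection $\Theta_P:P[[y]]\to P[[y]]$ that is the identity modulo $(y)$.
\end{Lemma}

\begin{proof}
For a $D$-module $N$ and $j\geq1$, let $N_{(j)}$ be $N[[y]]/(y)^jN[[y]]$, made into a $D$-module by letting $\delta$ act as ${}^\Theta\delta$. This is an exact functor of $N$. The map $\Theta_M$ shows that $M_{(j)}$ is isomorphic to a finite direct sum of copies of $M$. Hence the functor preserves $\cC$.

Since $P_{(1)}=P$ is projective in $\cC$, its identity map lifts successively along the surjections $P_{(j+1)}\to P_{(j)}$. In the limit we obtain $\psi:P\to P[[y]]$ with $\psi(\delta u)={}^\Theta\delta\,\psi(u)$. Set $\Theta_P(\sum y^\beta u_\beta)=\sum y^\beta\psi(u_\beta)$. This map is $\Theta$-linear. It is the identity modulo $(y)$, and hence bijective.
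\end{proof}

For $N\in\cC$, we have $\Hom_{D[[y]]}(P[[y]],N[[y]])=X(N)[[y]]$. In particular, $\mu(a)=\Theta_Pa\Theta_P^{-1}$ defines a ring automorphism of $A[[y]]$ that is the identity modulo $(y)$. Since $A$ and $X(N)$ are finite over $V$, we have $A[[y]]=A\otimes_VV[[y]]$ and $X(N)[[y]]=X(N)\otimes_AA[[y]]$. For a left $A[[y]]$-module $Y$, let ${}_\mu Y$ denote $Y$ with $a$ acting as $\mu(a)$.

\begin{Lemma}\label{Twist}
For each simple right $A$-module $Z$, there are isomorphisms
\[
\Tor^A_i(Z,{}_\mu Y)\cong\Tor^A_i(Z,Y),
\]
natural in the $A[[y]]$-module $Y$. In particular, if $Y$ is flat over $A$, then so is ${}_\mu Y$.
\end{Lemma}

\begin{proof}
Let $\mathfrak r$ be the radical of $A$, and let $\overline A=A/\mathfrak r$. The ring $\overline A[[y]]$ is a product of matrix rings over domains. So $\mathfrak r[[y]]$ is the largest nilpotent ideal of $A[[y]]$, and $\mu$ induces an automorphism of $\overline A[[y]]$.

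Write $Z=e\overline A$ with $e$ idempotent. Since $A[[y]]$ is flat over $A$,
\[
\Tor^A_i(Z,Y)=\Tor^{A[[y]]}_i\big(e\overline A[[y]],Y\big),\qquad
\Tor^A_i(Z,{}_\mu Y)=\Tor^{A[[y]]}_i\big(\mu(e)\overline A[[y]],Y\big).
\]
The idempotents $e$ and $\mu(e)$ agree modulo $(y)$, so they are conjugate by the unit $\mu(e)e+(1-\mu(e))(1-e)$. Hence they generate isomorphic right ideals. Finally, as $A$ is Artinian, flatness is detected by $\Tor_1$ against simple modules.
\end{proof}

The submodule $\wt P\subseteq P[[y]]$ is stable under $\wt S$ and $A$, and hence under $A[[y]]$. The same is therefore true of $P^\sharp=\Theta_P^{-1}(\wt P)$. For $N\in\cC$, define an $\wt S$-submodule of $N[[y]]$ by
\[
N^\sharp=\sum_{\phi\in X(N)}\phi(P^\sharp)=\sum_{\phi\in X(N)[[y]]}\phi(P^\sharp).
\]

\begin{Prop}\label{Sharp}
The following hold on $\cC$.
\begin{enumerate}
\item[(i)] The functors $N^\sharp$, $N[[y]]/N^\sharp$, and $N^\sharp/(x-y)N^\sharp$ are exact in $N$.
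\item[(ii)] If $N$ is absolute, then $N^\sharp=\Theta_N^{-1}(\wt N)$.
\item[(iii)] Every $N^\sharp$ is a $\wt D$-submodule of $N[[y]]$.
\item[(iv)] If $L$ is simple, there is a $g$-semilinear isomorphism of $S$-modules $L^\sharp/(x-y)L^\sharp\to L$.
\end{enumerate}
\end{Prop}

\begin{proof}
Since $X(N)$ is finitely presented, $X(N)\otimes_AP[[y]]=N[[y]]$. Also $X(N)\otimes_A\wt P=\wt N$. Both are exact in $N$, and $\wt N\to N[[y]]$ is injective. Hence $\wt P$ and $P[[y]]/\wt P$ are flat over $A$. So is $\wt P/(x-y)\wt P=P$, on which $A[[y]]$ acts with $y=x$. The map $\Theta_P$ gives isomorphisms of $A$-modules
\[
P^\sharp\cong{}_\mu\wt P,\qquad P[[y]]/P^\sharp\cong{}_\mu\big(P[[y]]/\wt P\big),\qquad P^\sharp/(x-y)P^\sharp\cong{}_\mu P.
\]
By Lemma \ref{Twist}, all three modules are flat over $A$. Flatness of the second shows that $X(N)\otimes_AP^\sharp\to N[[y]]$ is injective, and its image is $N^\sharp$. The three functors in (i) are thus obtained by tensoring $X(N)$ with these three modules. This proves (i).

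The third isomorphism above is $g$-semilinear over $S$, because $\epsilon\Theta=g\epsilon$. For $L$ simple, Lemma \ref{Twist} gives $X(L)\otimes_A{}_\mu P\cong X(L)\otimes_AP=L$, and this isomorphism is $S$-linear by naturality. This proves (iv).

If $N$ is absolute, then $\phi\mapsto\Theta_N\phi\,\Theta_P^{-1}$ is a bijection of $X(N)[[y]]$. Hence
\[
\Theta_N(N^\sharp)=\sum_{\phi\in X(N)[[y]]}\phi(\wt P)=\wt N,
\]
which is (ii).

Finally, write any $N\in\cC$ as $N_1/N_0$ with $N_0\subseteq N_1\subseteq M^{\oplus k}$. By (i) and (ii),
\begin{equation}\label{Formula}
N^\sharp\ \text{ is the image in $N[[y]]$ of }\ N_1[[y]]\cap\Theta_M^{-1}(\wt M)^{\oplus k}.
\end{equation}
Lemma \ref{AbsLemma} now gives (iii).
\end{proof}

\begin{Def}[Transport functor $T$]
For $N\in\cC$, let $T(N)=N^\sharp/(x-y)N^\sharp$, with $\delta'\in D'$ acting as $\iota(g^{-1}\delta'g)$.
\end{Def}

\begin{Teo}\label{Transport}
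Let $M$ be an absolute module that is admissible over both $D$ and $D'$. Then $T:\langle M\rangle_V\to\langle M\rangle_{V'}$ is an equivalence of categories, and $T(a\phi)=\sigma(a)T(\phi)$ for $a\in V$ and every morphism $\phi$. Moreover:
\begin{enumerate}
\item[(i)] For absolute $N$ in $\langle M\rangle_V$, there is an isomorphism of $D'$-modules $T(N)\cong N$, natural with respect to $D(S,\ZZ)$-linear maps.
\item[(ii)] For simple $L$, we have $T(L)\cong L$ as $S$-modules. In particular, $T$ preserves supports.
\item[(iii)] The module $T(N)$ is independent of $P$ and $\Theta_P$, and it does not change when $M$ is replaced by $M\oplus M_1$, for $M_1$ another module satisfying the hypotheses.
\end{enumerate}
\end{Teo}

\begin{proof}
By Proposition \ref{Sharp}, $T$ is an exact functor to $D'$-modules and satisfies (ii). It kills no simple object, so it is faithful. The identity $T(a\phi)=\sigma(a)T(\phi)$ holds because $\sigma(a)\in D'$ acts on $T(N)$ as $\iota(a)=a$. Statement (i) follows from Proposition \ref{Sharp}(ii) and Lemma \ref{AbsLemma}, and (iii) follows from \eqref{Formula}. Since $T$ is exact and $T(M)\cong M$, it takes values in $\langle M\rangle_{V'}$.

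Exchanging $V$ and $V'$ replaces $\sigma$ by $\sigma^{-1}$, and produces a functor $T'$ in the opposite direction with the same properties. The composites $T'T$ and $TT'$ are exact and faithful, are linear over $V$ and $V'$ respectively, and fix $M$ up to isomorphism. By Lemma \ref{Rigid}, both are equivalences. Hence so is $T$.
\end{proof}

\begin{Rem}
By \eqref{Formula}, the resulting bijection from $D$-submodules of $M$ to $D'$-submodules of $M$ is
\[
N\longmapsto\epsilon\big(\Theta_M(N[[y]])\cap\wt M\big).
\]
\end{Rem}

\section{Definitions and First Properties}\label{Defs}

We use the notation $M_\pi$ and $\cL_\pi$ of the Introduction. An \emph{isomorphism of submodule lattices} means an order isomorphism that commutes with $N\mapsto\varpi N$.

\begin{Teo}\label{WellDef}
Let $\pi:S=V[[x]]\surj\widehat R$ and $\pi':S'=V'[[x']]\surj\widehat R$ be presentations of the same type of a Noetherian local ring $(R,m,K)$.
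\begin{enumerate}
\item[(i)] Every object of $\cL_\pi$ has finite length. There is an equivalence $\cL_\pi\to\cL_{\pi'}$ that preserves supports in $\Spec\widehat R$. For all $I_1,\ldots,I_s$ and $i_1,\ldots,i_s$, it sends each truncation of $M_\pi$ to the corresponding truncation of $M_{\pi'}$.
\item[(ii)] If $V$ is a field, if $K$ is perfect, or if $M_\pi$ is $p$-power torsion, then the lattice of $D(S,V)$-submodules of $M_\pi$ is isomorphic to the lattice of $D(S',V')$-submodules of $M_{\pi'}$.
\end{enumerate}
\end{Teo}

\begin{proof}
Finiteness is Proposition \ref{Finite}. The ring $V'$ is formally smooth over its prime field, or $p$-adically formally smooth over $\ZZ_p$. So $\pi'|_{V'}$ lifts to a map $V'\to S$ \cite[$0_{\mathrm{IV}}$, 19.3.11, 19.6.1, 19.8.6]{EGA}. This map identifies $V'$ with a coefficient ring of $S$. Let $\pi_1$ be the map $\pi$, regarded as a presentation $V'[[x]]\surj\widehat R$. Then $\pi_1$ and $\pi'$ agree on $V'$.

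We first compare $\pi$ with $\pi_1$. The category $\cL_\pi$ is the directed union of the categories $\langle M\rangle_V$, where $M$ runs over finite direct sums of truncations. By Proposition \ref{Finite} and Theorem \ref{Transport}, the functors $T$ on these categories are compatible and define an equivalence $\cL_\pi\to\cL_{\pi_1}$ as in (i).

If $V$ is a field, $M_\pi$ is its own truncation, so (ii) follows. If $V$ is a Cohen ring and $K$ is perfect, then $V'=V$ and there is nothing to prove. Suppose that $M_\pi$ is $p$-power torsion. Then its submodules correspond to sequences of submodules $N_r\subseteq\Ann_{M_\pi}(p^r)$ with $N_{r+1}\cap\Ann_{M_\pi}(p^r)=N_r$. The lattice isomorphisms that $T$ induces on the modules $\Ann_{M_\pi}(p^r)$ are compatible with their inclusions, by Theorem \ref{Transport}(i). They therefore give (ii).

It remains to compare $\pi_1$ with $\pi'$, and here we follow \cite[Theorem 4.2]{NW}. Let $S''=V'[[x,x']]$, and let $\pi'':S''\surj\widehat R$ extend both $\pi_1$ and $\pi'$. Choose $f_j\in S$ with $\pi_1(f_j)=\pi'(x'_j)$, and put $z_j=x'_j-f_j$. Then $S''=S[[z]]$, and the preimage of $I_k\widehat R$ in $S''$ is $(J_k,z)$. By Proposition \ref{Kashiwara}, an iterate of $G$ is a linear equivalence between the $D(S,V')$-modules and the $D(S'',V')$-modules supported on $\Spec\widehat R$. It preserves supports and sends $M_{\pi_1}$ to $M_{\pi''}$. So both (i) and (ii) hold for the pair $\pi_1,\pi''$. By symmetry they hold for the pair $\pi',\pi''$, and the theorem follows.
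\end{proof}

\begin{Def}[Generalized Lyubeznik numbers in mixed characteristic]\label{Numbers}
Let $(R,m,K)$ be a Noetherian local ring with $\operatorname{char}K=p>0$, and let $\pi$ be a presentation of $R$ over a Cohen ring $V$. For $r\geq1$, we define
\begin{align*}
\wt\lambda^{i_s,\ldots,i_1}_{I_s,\ldots,I_1}(R;r)&=\Length_{D(S,V)}\Ann_{M_\pi}(p^r),\\
\wt\nu^{\,i_s,\ldots,i_1}_{I_s,\ldots,I_1}(R;r)&=\Length_{D(S,V)}M_\pi/p^rM_\pi.
\end{align*}
By Theorem \ref{WellDef}, these are finite and independent of $S$, $V$, and $\pi$.
\end{Def}

\begin{Rem}
Both numbers are eventually affine functions of $r$. Indeed, multiplication by $p$ shows that their first differences are nonincreasing.
\end{Rem}

The Lyubeznik numbers in mixed characteristic of \cite{NWmixed} are
\[
\wt\lambda_{i,j}(R)=\dim_K\Ext^i_S\big(K,H^{\dim S-j}_{\ker\pi}(S)\big).
\]

\begin{Prop}\label{Recover}
We have $\wt\lambda_{i,j}(R)=\wt\lambda^{i,j}_{m,0}(R;1)+\wt\nu^{\,i-1,j}_{m,0}(R;1)$, where the last term is zero for $i=0$.
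\end{Prop}

\begin{proof}
Let $N=H^{\dim S-j}_{\ker\pi}(S)$, and let $\eta$ be the maximal ideal of $S$. Write $H^b_\eta(N)=G^n(Y_b)$ with $Y_b$ a $V$-module. By \cite[Proposition 3.12]{NW}, applied $n$ times, $\Ext^a_S(K,G^n(Y_b))=\Ext^a_V(K,Y_b)$. This is $\Ann_{Y_b}(p)$ for $a=0$, is $Y_b/pY_b$ for $a=1$, and vanishes otherwise. So the spectral sequence
\[
\Ext^a_S(K,H^b_\eta(N))\Longrightarrow\Ext^{a+b}_S(K,N)
\]
has two adjacent columns, and it degenerates. Since $G^n$ preserves lengths and truncations, the formula follows.
\end{proof}

\begin{Ex}
The new numbers are not determined by the reduced special fiber. Let $S=V[[x_1,x_2,x_3]]$ with $V$ a Cohen ring, and put
\[
R_0=S/(x_1,x_2x_3),\qquad R_1=S/\big((x_1,x_2)\cap(x_1-p,x_3)\big).
\]
The rings $R_0/pR_0$ and $R_1/pR_1$ have the same reduction. The first ideal has two generators, so $\wt\lambda^1_0(R_0;r)=0$. For the second, the Mayer--Vietoris sequence identifies the third local cohomology module with $H^4_\eta(S)=G^3(V[1/p]/V)$. Hence $\wt\lambda^1_0(R_1;r)=r$.
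\end{Ex}

\begin{Rem}\label{Ramified}
Ma has constructed a complete ramified regular local ring with a local cohomology module that is killed by $p=2$ and has infinitely many associated primes \cite{Ma}. A simple module over a ring of differential operators has only one associated prime, as in the proof of Lemma \ref{EndFinite}. Thus Ma's module has infinite length, and Theorem \ref{WellDef}(i) does not extend to presentations by ramified regular local rings.
\end{Rem}

\section{Generalized Lyubeznik Numbers after Inverting $p$}\label{Generic}

Let $\pi$ be a presentation over a Cohen ring. By Theorem \ref{Known}(ii), $M_\pi[1/p]$ has finite length over $D(S,V)[1/p]$. Its submodules correspond to the submodules $N\subseteq M_\pi$ such that $pN'\subseteq N$ implies $N'\subseteq N$. So an isomorphism of submodule lattices preserves this length, and by Theorem \ref{WellDef}(ii) the length is an invariant of $R$ when $K$ is perfect. We now prove the converse.

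Let $K$ be an imperfect field of characteristic $p$, let $V$ be a Cohen ring of $K$, and choose $t\in V$ whose residue $\bar t$ is not in $K^p$. Since $\bar t$ belongs to a $p$-basis, $C=V[[z]]$ has a coefficient ring $V'$ containing $t-z$. Put
\[
q=p^2,\qquad S=C[[u,v]],\qquad f=u^q+p\,uv^{q-1}-t\,v^q.
\]

\begin{Teo}\label{Counter}
The module $H^1_f(S)[1/p]$ has length $p^2$ over $D(S,V)[1/p]$ and length $2$ over $D(S,V')[1/p]$. Thus the conclusion of Theorem \ref{WellDef}\textup{(ii)} fails for $R=S/fS$, with $s=1$, $I_1=0$, and $i_1=3$.
\end{Teo}

The theorem is the combination of the next two lemmas. Let $W$ be either $V$ or $V'$, and let $\partial$ be the $W$-linear derivation $\partial/\partial z$ of $C=W[[z]]$. Then $\partial t=0$ if $W=V$, and $\partial t=1$ if $W=V'$. Let
\[
h(w)=w^q+pw-t,\qquad B=C[w]/(h).
\]
The polynomial $w^q-\bar t$ is irreducible over $K$. So $V[w]/(h)$ is a discrete valuation ring, and $B$ is a local domain. As $h'(w)=p(1+pw^{q-1})$, the ring $B[1/p]$ is finite \'etale over $C[1/p]$, and $\partial$ extends to it uniquely.

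We will use repeatedly the following fact. If $W_1$ is a discrete valuation ring of mixed characteristic, then a nonzero ideal of $W_1[[x_1,\ldots,x_n]][1/p]$ stable under the partial derivatives is the unit ideal. Indeed, after scaling, a nonzero element $s$ of the ideal is integral and has a unit coefficient, and then some $\partial^{[\alpha]}s$ is a unit.

\begin{Lemma}
The length of $H^1_f(S)[1/p]$ over $D(S,W)[1/p]$ equals the length of $B[1/p]$ over $C[1/p]\langle\partial\rangle$.
\end{Lemma}

\begin{proof}
Let $U=S[1/p]$ and $U'=U[w]/(h)=B[[u,v]][1/p]$. Put $\ell=u-wv$ and $N=H^1_\ell(U')$. The derivations $\partial,\partial_u,\partial_v$ extend to $U'$, so $N$ is a $D(S,W)[1/p]$-module. Since $f=v^qh(u/v)$, we have $f=\ell\ell'$ with $\ell'\equiv v^{q-1}h'(w)$ modulo $\ell$. Also $U'/\ell U'=B[[v]][1/p]$ is a domain, so $\ell'$ and $v$ are nonzerodivisors on $N$.

We claim that $N$ is simple. A nonzero submodule $N_1$ contains a nonzero element $\xi$ killed by $f$, and hence by $\ell$. For $0\leq i<q$ we have $v^{q-1}w^i\equiv u^iv^{q-1-i}$ modulo $\ell$, so $U'v^{q-1}\xi\subseteq U\xi$. Thus the largest $U'$-submodule $N_2$ of $N_1$ is nonzero. By the Leibniz rule, $N_2$ is stable under the derivations.

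The elements $b\in U'/\ell U'$ with $b/\ell\in N_2$ form a nonzero ideal. It is stable under the derivations induced by $\partial+v\,\partial(w)\,\partial_u$ and $\partial_v+w\,\partial_u$, since both kill $\ell$. Its contraction to the subring $W[[z,v]][1/p]$, over which $U'/\ell U'$ is finite, is then nonzero and stable under $\partial$ and $\partial_v$. So it is the unit ideal, and $1/\ell\in N_2$. Applying $\partial_u$ repeatedly gives $N_2=N$, which proves the claim.

The map $U_v\to U'_{v\ell'}$ is flat. Modulo $f$, its source and target are free over $C[[v]][1/pv]$ with bases $u^i$ and $w^i$, $0\leq i<q$, and $u^i\mapsto v^iw^i$. So it is an isomorphism modulo $f$, and it induces an isomorphism $H^1_f(U)_v\cong N_v$ compatible with the derivations. Now consider the exact sequences
\begin{gather*}
0\to H^1_f(U)\to H^1_f(U)_v\to H^2_{(u,v)}(U)\to0,\\
0\to N\to N_v\to H^2_{(u,v)}(U')\to0.
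\end{gather*}
Here $H^2_{(u,v)}(U)=G^2(C[1/p])$ is simple, and $H^2_{(u,v)}(U')=G^2(B[1/p])$. Comparing lengths proves the lemma.
\end{proof}

\begin{Lemma}
The length of $B[1/p]$ over $C[1/p]\langle\partial\rangle$ is $q$ if $W=V$, and is $2$ if $W=V'$.
\end{Lemma}

\begin{proof}
If $W=V$, then $\partial w=0$, so $B[1/p]$ is the direct sum of the $q$ simple modules $C[1/p]w^i$.

Let $W=V'$, and write $t=t'+z$ with $t'\in W$. For a finite extension $E$ of $W[1/p]$ with valuation ring $W_E$, we have
\[
B\otimes_WW_E=W_E[[z]][w]/(w^q+pw-t'-z).
\]
This ring is local, since $w^q-\bar t$ is a power of an irreducible polynomial over any extension of $K$. It is regular, since the $z$-derivative of the equation is $-1$. So it is a domain for every $E$.

Take $E=W[1/p](\zeta,\omega)$, where $\zeta$ is a primitive $(q-1)$-st root of unity and $\omega^{q-1}=-p$. Then $\omega$ is a uniformizer, and the residue field contains $\FF_q$. Let $B_1=B\otimes_WW_E$, and let $F\subseteq F'$ be the fraction fields of $W_E[[z]]$ and $B_1$. Extend $\partial$ to $F'$ so that it is $E$-linear.

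The constants of $F$ are $E$, because the ideal of denominators of a constant in $W_E[[z]][1/p]$ is $\partial$-stable. The constants of $F'$ are then algebraic over $E$. By the previous paragraph, $E$ is algebraically closed in $F'$. So the constants of $F'$ are also $E$.

We next find the Galois group of $F'/F$. In $B_1[\eta]$,
\[
\frac{h(w+\omega\eta)}{\omega^q}=\eta^q-\eta-\sum_{i=1}^{q-1}\frac1p\binom qi\omega^{i-1}w^{q-i}\eta^i\equiv\eta^q-\eta\pmod\omega.
\]
By Hensel's Lemma, for each $a\in\FF_q$ the polynomial $h$ has a root $w+\omega\eta_a$ in $B_1$ with $\eta_a\equiv a$ modulo $\omega$. These are all of its roots. They define automorphisms $g_a$ of $B_1$ over $W_E[[z]]$, which are trivial modulo $\omega$. Computing modulo $\omega^2$ gives $g_ag_b=g_{a+b}$. Hence $F'/F$ is Galois with group $(\FF_q,+)$.

Put $\omega_1=\omega^{p+1}$, so that $\omega_1^{p-1}=-p$. The field $\QQ_p(\omega_1)\subseteq E$ is generated by a primitive $p$-th root of unity $\xi$ \cite[Lemma 14.6]{Was}. Let $\chi(a)=\xi^{\operatorname{Tr}(a)}$, where $\operatorname{Tr}:\FF_q\to\FF_p$ is the trace. Then
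\[
F'=\bigoplus_{b\in\FF_q}F_b,\qquad F_b=\{c\in F'\mid g_a(c)=\chi(ab)\,c\text{ for all }a\in\FF_q\}.
\]
Each $F_b$ is a one-dimensional $F$-subspace stable under $\partial$. An isomorphism $F_b\to F_{b'}$ of $F\langle\partial\rangle$-modules is multiplication by a nonzero constant in $F_{b'-b}$, which forces $b=b'$. So every $\partial$-stable $F$-subspace of $F'$ is a sum of some of the $F_b$.

Let $\tau$ be the automorphism of $E$ over $W[1/p](\zeta)$ with $\tau(\omega)=\zeta\omega$, extended to $B_1$ so that it fixes $B$. It is trivial modulo $\omega$. Writing $\zeta$ also for its residue, we get $\tau g_a\tau^{-1}=g_{\zeta a}$. Moreover, $\xi-1$ is a uniformizer of $\QQ_p(\omega_1)$, and $\tau(\omega_1)=\zeta^{p+1}\omega_1$ with $\zeta^{p+1}\in\ZZ_p$. Computing modulo $\omega_1^2$ gives $\tau(\chi(a))=\chi(\zeta^{p+1}a)$. For $c\in F_b$, it follows that
\[
g_{\zeta a}(\tau c)=\tau(g_ac)=\chi(\zeta^{p+1}ab)\,\tau c.
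\]
Thus $\tau(F_b)=F_{\zeta^pb}$. Since $\zeta^p$ generates $\FF_q^\times$, the automorphism $\tau$ permutes the $F_b$ with $b\neq0$ transitively.

The $F$-span of a submodule of $B[1/p]$ is stable under $\partial$ and $\tau$. It is therefore $0$, $F_0$, $\bigoplus_{b\neq0}F_b$, or $F'$. A finitely generated $C[1/p]$-module with a compatible action of $\partial$ is torsion-free, because the annihilator of its torsion submodule is a nonzero $\partial$-stable ideal. So strictly nested submodules of $B[1/p]$ have different spans, and the length is at most $2$. The chain $0\subsetneq C[1/p]\subsetneq B[1/p]$ shows that it equals $2$.
\end{proof}

Finally, we show that $M_\pi[1/p]$ does give an invariant of every $R$ if all differential operators are used.

\begin{Prop}\label{Absolute}
For presentations of a fixed type, the lattice of $D(S,\ZZ)$-submodules of $M_\pi$ is independent of $\pi$. In particular, for presentations over Cohen rings, the length of $M_\pi[1/p]$ over $D(S,\ZZ)[1/p]$ is finite and independent of $\pi$.
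\end{Prop}

\begin{proof}
The ring $D(S,\ZZ)$ does not involve a coefficient ring. By the proof of Theorem \ref{WellDef}, it suffices to show that $G$ matches the $D(S,\ZZ)$-submodules of $M_\pi$ with the $D(S[[z]],\ZZ)$-submodules of $G(M_\pi)$. Here $G(M_\pi)$ is identified with a local cohomology module as in Proposition \ref{Kashiwara}. Let $D(S,\ZZ)$ act on $S[[z]]$ coefficientwise. The identification respects this action, so a $D(S,V)$-submodule $N$ is stable under $D(S,\ZZ)$ if and only if $G(N)$ is.

We must check that $G(N)$ is then stable under every $\delta\in D(S[[z]],\ZZ)$. By induction on the number of commutators with $z$ needed to kill $\delta$, we can write $\delta$ as a finite sum $\sum\delta_i\partial_z^{[i]}$ in which each $\delta_i$ commutes with $z$. So we may assume that $\delta$ commutes with $z$. For each $k$, we then have
\[
\delta=\sum_{j<k}z^j\delta'_j+z^k\delta'',
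\]
where $\delta'_j\in D(S,\ZZ)$ and $\delta''$ is a differential operator commuting with $z$. The last term kills every element killed by $z^k$, which proves stability. Finiteness follows from Theorem \ref{Known}(ii).
\end{proof}

\begin{thebibliography}{BBLSZ}

\bibitem[AF]{AF} F.~W. Anderson and K.~R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Springer, 1992.

\bibitem[BBLSZ]{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A.~K. Singh, and W. Zhang, Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes, \emph{Invent. Math.} 197 (2014), 509--519.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Alg\`ebre commutative, Chapitres 8 et 9}, Masson, 1983.

\bibitem[Del]{Del} P. Deligne, Cat\'egories tannakiennes, in \emph{The Grothendieck Festschrift II}, Birkh\"auser, 1990, 111--195.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie, \emph{Publ. Math. IH\'ES} 20 (1964).

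\bibitem[FN]{FN} M. Fern\'andez-Lebr\'on and L. Narv\'aez-Macarro, Hasse--Schmidt derivations and coefficient fields in positive characteristics, \emph{J. Algebra} 265 (2003), 200--210.

\bibitem[HNPW]{HNPW} D.~J. Hern\'andez, L. N\'u\~nez-Betancourt, F. P\'erez, and E.~E. Witt, Lyubeznik numbers and injective dimension in mixed characteristic, \emph{Trans. Amer. Math. Soc.} 371 (2019), 7533--7557.

\bibitem[KMSZ]{KMSZ} M. Katzman, L. Ma, I. Smirnov, and W. Zhang, $D$-module and $F$-module length of local cohomology modules, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8551--8580.

\bibitem[Lyu1]{Lyu93} G. Lyubeznik, Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra), \emph{Invent. Math.} 113 (1993), 41--55.

\bibitem[Lyu2]{Lyu00} G. Lyubeznik, Finiteness properties of local cohomology modules: a characteristic-free approach, \emph{J. Pure Appl. Algebra} 151 (2000), 43--50.

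\bibitem[Lyu3]{LyuUMC} G. Lyubeznik, Finiteness properties of local cohomology modules for regular local rings of mixed characteristic: the unramified case, \emph{Comm. Algebra} 28 (2000), 5867--5882.

\bibitem[Ma]{Ma} L. Ma, Infinitely many associated primes of local cohomology modules of ramified regular local rings, arXiv:2604.10964.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[MN]{MN} Z. Mebkhout and L. Narv\'aez-Macarro, La th\'eorie du polyn\^ome de Bernstein--Sato pour les alg\`ebres de Tate et de Dwork--Monsky--Washnitzer, \emph{Ann. Sci. \'Ecole Norm. Sup.} 24 (1991), 227--256.

\bibitem[Nun]{Nun} L. N\'u\~nez-Betancourt, On certain rings of differentiable type and finiteness properties of local cohomology, \emph{J. Algebra} 379 (2013), 1--10.

\bibitem[NW1]{NW} L. N\'u\~nez-Betancourt and E.~E. Witt, Generalized Lyubeznik numbers, arXiv:1208.5500. Statement numbers refer to the version of August 2012.

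\bibitem[NW2]{NWmixed} L. N\'u\~nez-Betancourt and E.~E. Witt, Lyubeznik numbers in mixed characteristic, arXiv:1208.5525.

\bibitem[NWZ]{NWZ} L. N\'u\~nez-Betancourt, E.~E. Witt, and W. Zhang, A survey on the Lyubeznik numbers, arXiv:1406.7590.

\bibitem[Was]{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
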